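\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\aver}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hv}{H^{\rm v}}
\newcommand{\Hc}{H^{\rm c}}
\newcommand{\He}{H^{\rm eff}}
\newcommand{\hh}{\hat h_{12}}
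\newcommand{\rot}{\mathfrak{R}}
\newcommand{\ls}{\mathfrak{d}}
\DeclareMathOperator{\Ran}{Ran}

\title{Sharp time scales for continuum models of twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long continuum models follow the tight-binding dynamics of twisted bilayer graphene when the twist angle and interlayer coupling are of order $\eps$. For the second-order model of Quinn, Kong, Luskin and Watson, we bound the error at every time $T$ by $C\eps^{2+\eta}|T|$, where $\eta$ is their decay parameter and the envelope lies in $H^{2+\eta}$. The rate, the growth in time and the regularity are optimal. We prove similar bounds at every order, for a class of hopping functions that includes the Slater--Koster function. A moir\'e-periodic model restricted to one valley is shown to remain accurate for times $\eps^{-c/\eps}$. This scale is also optimal: in a standard example at commensurate angles, there are wave packets that pass almost entirely into the other valley by time $\eps^{-C/\eps}$.
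\end{abstract}

\section{Introduction}
\subsection{Overview}
Two graphene sheets placed on each other at a small angle form twisted bilayer graphene (TBG). The atomic-scale Hamiltonian of this material is aperiodic at most angles, and in practice it is replaced by the moir\'e-periodic Bistritzer--MacDonald (BM) model \cite{LPC,BM} or one of its refinements. Two approximations are involved. The hopping functions are expanded around a monolayer Dirac point $K$, and the second Dirac point $-K$ is discarded. The latter step treats the \emph{valley} of an electron as a conserved quantity.

The BM dynamics were derived from a tight-binding model in \cite{WKML}. Quinn, Kong, Luskin and Watson \cite{QKLW} then justified a more accurate second-order model, with an error bound that grows superlinearly in time. In this paper we find the time scale on which each of the two approximations fails.

\subsection{Main results}
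Let $H$ be the tight-binding Hamiltonian, $E$ the Dirac energy and $U(T):=e^{-iT(H-E)}$. As in \cite{WKML,QKLW}, a small parameter $\eps$ measures both the twist angle and the interlayer coupling. We write $\cS f$ for the lattice wave packet with envelope $f$, and $t=\eps T$ for the slow time. The second-order model $\He$ comes with a parameter $0<\eta\le1$ describing the decay of the interlayer hopping function. Under an ellipticity condition on $\He$, \cite[Theorem 3.2]{QKLW} gives
\begin{equation}\label{eq:old}
\norm{U(T)\cS f-\cS e^{-it\He}f}\le C\big(\eps^{1+\eta_-}t+\eps^{1+\eta}t^2+\eps^{2-\eta+\eta_-}t^3\big)\norm{f}_{H^{8+\eta}}
\end{equation}
for any $\eta_-<\eta$. This bound is small only if $T\ll\eps^{-(3+\eta)/2}$. We prove the following.

\begin{enumerate}
\item \textbf{The second-order model} (Theorem \ref{thm:second}). For all $T\ge1$, the right side of \eqref{eq:old} can be replaced by $C\eps^{1+\eta}t\norm{f}_{H^{2+\eta}}$. The model is therefore valid for $T\ll\eps^{-2-\eta}$. This time scale and the Sobolev index are sharp (Proposition \ref{prop:sharp}). Ellipticity is unnecessary if frequencies far from the Dirac point are removed from the envelope before it is sampled.
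\item \textbf{Every order} (Theorem \ref{thm:N}). For smooth hopping data and each $N$, a PDE model has error at most $C\eps^{N+1}|T|\norm f_{H^{N+1}}$ for all $T$.
\item \textbf{Beyond all orders} (Theorem \ref{thm:valley}). An explicit moir\'e-periodic model $\Hv$, involving only the valley $K$, has error at most $C\eps^{c/\eps}|T|$ on band-limited envelopes.
\item \textbf{Breakdown} (Theorem \ref{thm:flip}). No single-valley model can improve on the form of this time scale. In the basic example of \cite{QKLW}, at a sequence of commensurate angles and for most coupling strengths, some band-limited wave packet moves to the valley $-K$ by time $\eps^{-C/\eps}$.
\end{enumerate}
Our hypotheses are weaker than those of \cite{QKLW}. They hold for the Slater--Koster hopping function, whose treatment was left open there.

Duhamel's formula gives linear growth of the error once one of the two flows has Sobolev bounds that are uniform in time. Energy conservation does not supply such bounds for $H$, which has a second valley, or for a polynomial model, which may have spurious low-energy states at frequencies of order $1/\eps$. It does supply them for $\Hv$, so we compare both flows with that of $\Hv$.

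\subsection{Structure of paper}
Section \ref{sec:tb} sets out the tight-binding model and our hypotheses. The continuum models and their error bounds appear in Section \ref{sec:eff}, and the matching lower bounds in Section \ref{sec:opt}. Section \ref{sec:conc} lists what remains open. Appendix \ref{app:proofs} contains the proofs, and Appendix \ref{app:ex} checks the hypotheses in examples.

\subsection{Related literature}
The closest work is \cite{QKLW}, from which we take the setting and the operator $\He$. For first-order models, error bounds linear in time appear in \cite{WKML,BCMQ}. There the elliptic continuum Hamiltonian controls Sobolev norms, and we use the same idea for $\Hv$.

Bal, Cazeaux, Massatt and Quinn \cite{BCMQ} treat general slowly modulated tight-binding operators to any order $p$. For Schwartz data and semiclassically elliptic models they obtain errors $C\eps^{p+\mu}T(1+(\eps T)^M)$, where $\mu,M>0$ depend on the model. Their application to TBG is of first order. Kong, Luskin and Watson \cite{KLW} include strain and relaxation, which we do not consider, at leading order and for $T=O(1/\eps)$.

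Exact continuum representations such as Proposition \ref{prop:exact} are known; see \cite{Rost,BCMQ}. Truncation in momentum space and the accompanying exponential localization were developed for the density of states by Massatt, Carr, Luskin and Ortner \cite{MCLO}. Quan, Watson and Massatt \cite{QWM} built continuum models of any order on that basis, again for the density of states. Our operator $\Hv$ is a truncation of the same kind.

Mele \cite{Mele} identified the direct coupling between Dirac points at commensurate angles. Jauslin and Mastropietro \cite{JM} showed that such large-momentum processes preserve the semimetallic phase at Diophantine angles and weak coupling. To rule out cancellations in the intervalley coupling we use subharmonicity, in the spirit of Herman \cite{Herman}.

\subsection{Notation}
We set $D=-i\nabla$, $\aver\xi=(1+|\xi|^2)^{1/2}$ and $\hat u(k)=\int e^{-ik\cdot r}u(r)\,dr$. Rotation by $\phi$ is $\rot_\phi$, and $\dagger$ denotes the adjoint. Envelopes take values in $\C^4=\C^2\oplus\C^2$, with one summand for each layer. An unlabeled norm is an $L^2$, $\ell^2$ or operator norm. All statements concern sufficiently small $\eps$, and the positive constants $c,C$ do not depend on $\eps$, $T$ or the data.

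\section{Tight-binding models}\label{sec:tb}
\subsection{Monolayer tight-binding model}
Let $\cR$ be the lattice spanned by $\frac a2(\pm1,\sqrt3)$, with unit cell $\Gamma$ and reciprocal lattice $\cR^*$. The two sublattices are $\cR+\tau^A$ and $\cR+\tau^B$, where $\tau^A-\tau^B=(0,-a/\sqrt3)$. Put
\[
K:=\tfrac{4\pi}{3a}(1,0),\qquad \cK:=K+\cR^*.
\]
The points $Q\in\cK$ lie on shells $|Q|/|K|=1,2,\sqrt7,\dots$. An intralayer hopping function $h$ has the Bloch matrix
\[
\tilde h^{\sigma\sigma'}(k):=\sum_{r\in\cR+\tau^\sigma-\tau^{\sigma'}}e^{-ik\cdot r}h(r),\qquad\sigma,\sigma'\in\{A,B\}.
\]

\begin{assumption}\label{as:h}
The function $h$ decays faster than every power and satisfies $h(-r)=\overline{h(r)}$ and $h(\rot_{2\pi/3}r)=h(r)$. The constant $\alpha$ in \eqref{eq:taylor} is nonzero.
\end{assumption}

Identify $p\in\R^2$ with $p_1+ip_2$. By \cite[Section 2.2]{QKLW}, the symmetries give $\tilde h(K+p)=E+L(p)+L_2(p)+O(|p|^3)$, where
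\begin{equation}\label{eq:taylor}
L(p)=\begin{pmatrix}0&\alpha\bar p\\ \bar\alpha p&0\end{pmatrix},\qquad
L_2(p)=\frac12\begin{pmatrix}\alpha_d|p|^2&\alpha_op^2\\ \bar\alpha_o\bar p^2&\alpha_d|p|^2\end{pmatrix},
\end{equation}
with $E,\alpha_d\in\R$ and $\alpha,\alpha_o\in\C$.

\subsection{Bilayer tight-binding model}
Fix $\beta\ne0$ and a shift $\ls\in\Gamma$, and define the twist angle by $2\sin(\theta/2)=\beta\eps$. For $j=1,2$ let $\theta_j=(-1)^j\theta$. A subscript $j$ on a wave vector or a lattice means rotation by $\theta_j/2$; for example, $Q_j=\rot_{\theta_j/2}Q$. The atoms occupy the sets
\[
X_j^\sigma:=\rot_{\theta_j/2}\big(\cR+\tau^\sigma+(-1)^j\ls/2\big).
\]
The Hamiltonian $H$ acts on $\bigoplus_{j,\sigma}\ell^2(X_j^\sigma)$. Its matrix element between sites $x,y$ of layer $j$ is $h(\rot_{-\theta_j/2}(x-y))$. For $x$ in layer 1 and $y$ in layer 2 it is $H_{xy}=\overline{H_{yx}}=h_{12}(x-y;\eps)$. We suppress the argument $\eps$.

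\begin{assumption}\label{as:weak}
For each $\eps$, the function $h_{12}$ is continuous and $\sum_{R\in\cR}\sup_{R+\Gamma}|h_{12}|<\infty$. There are $\rho_0>0$ and $0<\kappa\le1$ such that
\[
|\hh(Q_j+p)|\le C(\eps+\eps^\kappa|p|)\,\eps^{\kappa(|Q|/|K|-1)},\qquad Q\in\cK,\quad|p|\le\rho_0,\quad j=1,2.
\]
\end{assumption}

The first condition makes $H$ bounded and self-adjoint for each $\eps$. Assumptions \ref{as:h} and \ref{as:weak} are in force throughout. For the second-order model we need one more.

\begin{assumption}\label{as:eta}
There are $0<\eta\le1$ and $b\ge0$ such that, for $Q\in\cK$, $|p|\le\rho_0$ and $k=Q_j+p$ with $j=1,2$,
\begin{align*}
|\nabla\hh(k)|+|\nabla^2\hh(k)|&\le C\eps^{\eta-b|p|}&&\text{if }|Q|=|K|,\\
|\nabla\hh(k)|&\le C\eps^{1+\eta-b|p|}&&\text{if }|Q|=2|K|,\\
|\hh(k)|&\le C|Q|^{-3}\eps^{2+\eta-b|p|}&&\text{if }|Q|>2|K|.
\end{align*}
\end{assumption}

In the next two examples $\gamma>0$, $\varkappa(k):=\sqrt{|k|^2+\gamma^2}$ and $\varrho:=\sqrt{|r|^2+\ell^2}$, where $\ell$ is the distance between the layers.

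\begin{example}\label{ex:Y}
Up to normalization, \cite[Example 2.1]{QKLW} is a multiple of $e^{-\gamma\varrho}/\varrho$ with $\ell=|\log\eps|/\varkappa(K)$:
\[
\hh(k)=\lambda\frac{\varkappa(K)}{\varkappa(k)}\,\eps^{\vartheta(k)},\qquad\vartheta(k):=\frac{\varkappa(k)}{\varkappa(K)},\qquad\lambda\in\R.
\]
\end{example}

\begin{example}\label{ex:SK}
The Slater--Koster function is
\[
h_{12}(r)=V_\pi e^{-\gamma(\varrho-a_0)}\frac{|r|^2}{\varrho^2}+V_\sigma e^{-\gamma(\varrho-\ell)}\frac{\ell^2}{\varrho^2},\qquad V_\sigma>0.
\]
Given $\lambda>0$, we choose $\ell=\ell(\eps)\to\infty$ so that $\hh(K)=\lambda\eps$. Here we put $\vartheta(k):=(\varkappa(k)-\gamma)/(\varkappa(K)-\gamma)$.
\end{example}

\begin{proposition}\label{prop:ex}
\begin{enumerate}
\item[(i)] Assumption 2.2 of \cite{QKLW} implies Assumptions \ref{as:weak} and \ref{as:eta}, with the same $\eta$.
\item[(ii)] The choice of $\ell$ in Example \ref{ex:SK} is possible. Both examples satisfy Assumption \ref{as:weak} and the hypothesis of Theorem \ref{thm:N} for every $N$. They satisfy Assumption \ref{as:eta} whenever $0<\eta<1$ and $\eta\le\vartheta(\sqrt7K)-2$.
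\end{enumerate}
\end{proposition}

\section{Effective continuum models}\label{sec:eff}
\subsection{A single-valley model}
Fix $0<\rho\le\frac13\min\{\rho_0,|K|\}$ so small that
\begin{equation}\label{eq:cone}
\tfrac12|\alpha||p||v|\le|(\tilde h(K+p)-E)v|\le2|\alpha||p||v|,\qquad|p|\le\rho,\quad v\in\C^2.
\end{equation}
When Assumption \ref{as:eta} is used, we also require $4b\rho\le\eta$. Define
\[
(\cS f)_j^\sigma(x):=\eps|\Gamma|^{1/2}f_j^\sigma(\eps x)e^{iK_j\cdot x}\quad(x\in X_j^\sigma),\qquad
\Pi:=1\{|D|\le\rho/\eps\},\qquad\cJ:=\cS\Pi.
\]
Apart from the factor $|\Gamma|^{1/2}$, $\cS$ is the ansatz of \cite{QKLW}. It is isometric on $\Ran\Pi$ by Lemma \ref{lem:sample}. The range of $\cJ$ consists of the lattice states with quasi-momentum within $\rho$ of $K_j$ in layer $j$, and we call it the valley $K$. Its complex conjugate is the valley $-K$. The two valleys are orthogonal.

For $Q\in\cK$ set
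\[
s_Q:=\eps^{-1}(Q_1-Q_2)=-\beta\rot_{\pi/2}Q,\qquad M_Q^{\sigma\sigma'}:=e^{i(Q-K)\cdot(\tau^\sigma-\tau^{\sigma'}-\ls)}.
\]
On $\Ran\Pi$ we define $\bH:=\bH_0+\sum_{Q\in\cK}W_Q$. Here $\bH_0$ has the diagonal blocks $\eps^{-1}(\tilde h(K+\eps\rot_{-\theta_j/2}D)-E)$, and
\[
W_Q:=\frac1{\eps|\Gamma|}\begin{pmatrix}0&M_Qe^{-is_Q\cdot r}\,\hh(Q_2+\eps D)\\ M_Q^\dagger e^{is_Q\cdot r}\,\overline{\hh}(Q_1+\eps D)&0\end{pmatrix}.
\]
The two entries of $W_Q$ are formal adjoints because $Q_2+\eps s_Q=Q_1$.

\begin{proposition}\label{prop:exact}
For $u\in\Ran\Pi$ we have $(H-E)\cS u=\eps\cS\bH_0u+\eps\sum_Q\cS W_Qu$.
\end{proposition}

The single-valley model is the bounded self-adjoint operator
\[
\Hv:=\Pi\bH\Pi.
\]
All $s_Q$ are congruent modulo the moir\'e reciprocal lattice $\beta\rot_{\pi/2}\cR^*$. Thus $\Hv$ has the translation symmetry of the BM Hamiltonian at every twist angle, and its Bloch fibers are finite matrices.

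\begin{theorem}\label{thm:valley}
There are $c,C>0$ such that, for all $f\in L^2$ and $T\in\R$,
\[
\norm{U(T)\cJ f-\cJ e^{-i\eps T\Hv}f}\le C\eps^{c/\eps}|T|\,\norm f+2\norm{1\{|D|>c/\eps\}f}.
\]
\end{theorem}

For any fixed $f\in L^2$, the error therefore tends to zero uniformly over $|T|\le\eps^{-c/(2\eps)}$. No arithmetic condition on $\theta$ is needed.

\subsection{PDE models}
With $L=L(D)$, $L_2=L_2(D)$ and $\sigma_3=\operatorname{diag}(1,-1)$, the second-order model has the blocks
\begin{align*}
\He_{jj}&:=L+\eps L_2+(-1)^j\tfrac i2\eps\beta\sigma_3L,\\
\He_{12}&:=\frac1{\eps|\Gamma|}\sum_{|Q|\le2|K|}M_Qe^{-is_Q\cdot r}\Big(\hh(Q)+1\{|Q|=|K|\}\,\eps\nabla\hh(Q)\cdot(D-s_Q/2)\Big),
\end{align*}
and $\He_{21}:=(\He_{12})^\dagger$. For the separable functions $\hh$ of \cite{QKLW}, writing $\nabla\hh(Q)$ in polar coordinates gives exactly their operator $\He$. Its commutator with $1-\Delta$ has order two. It is therefore essentially self-adjoint on $H^2$ by Nelson's commutator theorem \cite[Theorem X.37]{RS}, and we use its closure.

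\begin{theorem}\label{thm:second}
Under Assumption \ref{as:eta}, for all $f\in H^{2+\eta}$ and $T\in\R$,
\begin{equation}\label{eq:second}
\norm{U(T)\cJ f-\cJ e^{-i\eps T\He}f}\le C\eps^{2+\eta}|T|\,\norm f_{H^{2+\eta}}.
\end{equation}
If the ellipticity condition $|\alpha_d|\ne|\alpha_o|$ holds, the same bound is valid with $\cS$ in place of $\cJ$ and $1+|T|$ in place of $|T|$.
\end{theorem}

The multiscale expansion of \cite[Theorem 3.1]{QKLW} improves as well. That result requires $H^{6+\eta}$ data and has $\eps^{1+\eta_-}$ in front of the term linear in $t$.

\begin{corollary}\label{cor:ms}
Suppose Assumption 2.2 of \cite{QKLW} holds. Let $H^{(1)}$ be the BM Hamiltonian, the $\eps$-independent leading part of $\He$. For $f\in H^4$, put $g(t):=e^{-itH^{(1)}}f+g_1(t)$, where
\[
(i\partial_t-H^{(1)})g_1=(\He-H^{(1)})e^{-itH^{(1)}}f,\qquad g_1(0)=0.
\]
Then for $T\ge1$ and $t=\eps T$,
\[
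\norm{U(T)\cS f-\cS g(t)}\le C\eps^{1+\eta}(t+t^2)\norm f_{H^4}.
\]
\end{corollary}

\begin{remark}
For the Slater--Koster parameters used in \cite[Section 5]{QKLW}, $\gamma/|K|\approx1.3$ and $\vartheta(\sqrt7K)\approx4.8$. With the normalization of Example \ref{ex:SK}, Theorem \ref{thm:second} then applies with every $\eta<1$. The rate is thus arbitrarily close to $\eps^3$. This agrees with the slope $2.98$ measured there, and exceeds the exponent $\sqrt7$ that was predicted heuristically.
\end{remark}

Now let $N\ge1$. We form $H^{[N]}$ from $\bH$ in three steps. Keep only the $Q$ with $\kappa(|Q|/|K|-1)<N$. Replace $\tilde h(K+\cdot)$ and $\hh(Q_2+\cdot)$ by their Taylor polynomials of degree $N$ at $0$, taking the lower left block to be the adjoint of the upper right one. Finally, add $\eps^{2N+1}(-\Delta)^{N+1}$. The result is an elliptic moir\'e-periodic differential operator, self-adjoint on $H^{2N+2}$.

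\begin{theorem}\label{thm:N}
Suppose that, for each $Q\in\cK$, the $C^{N+1}$ norm of $\hh(Q_2+\cdot)$ on $\{|p|\le\rho_0\}$ is bounded uniformly in $\eps$. Then for all $f\in H^{N+1}$ and $T\in\R$,
\[
\norm{U(T)\cJ f-\cJ e^{-i\eps TH^{[N]}}f}\le C\eps^{N+1}|T|\,\norm f_{H^{N+1}}.
\]
The same bound is valid with $\cS$ in place of $\cJ$ and $1+|T|$ in place of $|T|$.
\end{theorem}

\section{Optimality}\label{sec:opt}
By the nearest-neighbor model we mean $h(r)=1\{|r|=a/\sqrt3\}$. In this case $E=0$, $\alpha$ is real and nonzero, and $\tilde h^{AB}$ vanishes exactly on $\pm\cK$.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For each $0<\eta<1$ there is an $h_{12}$ satisfying \cite[Assumption 2.2]{QKLW} with the following property. For each small $\eps$ there is a normalized $f$, with $\hat f$ supported in a fixed ball, for which the left side of \eqref{eq:second} is at least $c\eps^{2+\eta}T$ throughout $0\le T\le c\eps^{-2-\eta}$.
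\item[(ii)] For the nearest-neighbor model, \eqref{eq:second} is false if $H^{2+\eta}$ is replaced by $H^s$ with $s<2+\eta$.
\end{enumerate}
\end{proposition}

One might hope that a sufficiently refined single-valley model is accurate for all time. The next theorem rules this out for any estimate that is uniform in the data. Consider the nearest-neighbor model with the interlayer hopping of Example \ref{ex:Y}. Take $\tau^A=\ls=0$, so that the twist is about a common atom, and let $\beta>0$. We use the commensurate angles of \cite{LPC},
\begin{equation}\label{eq:angles}
\cot(\theta/2)=\sqrt3\,m,\qquad m\text{ a positive odd integer}.
\end{equation}

\begin{theorem}\label{thm:flip}
Let $\lambda_1>0$ and $0<\delta<1$. There are $C,R>0$ such that the following holds for every sufficiently large odd $m$, and for all $\lambda\in[-\lambda_1,\lambda_1]$ outside an $m$-dependent set of measure at most $\delta$. There are a time $0<T\le\eps^{-C/\eps}$ and a normalized $f$, with $\hat f$ supported in $\{|\xi|\le R\}$, such that
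\[
\big|\big\langle\overline{\cJ f},\,U(T)\cJ f\big\rangle\big|\ge1-\delta.
\]
In particular, $\norm{U(T)\cJ f-\cJ g}\ge1-\delta$ for every $g\in L^2$.
\end{theorem}

Letting the exceptional measure tend to zero, we see that for almost every fixed $\lambda$ the conclusion holds for infinitely many $m$, with $C,R$ depending on $\lambda$ and $\delta$. In this example the time for which the valley is conserved, uniformly over band-limited data, thus lies between $\eps^{-c/\eps}$ and $\eps^{-C/\eps}$.

\section{Conclusion}\label{sec:conc}
Expanding the hopping functions costs an error that grows linearly in time, at a rate set by the first omitted term. Neglecting the second valley costs nothing until times $\exp(c\eps^{-1}|\log\eps|)$, and this scale cannot be improved under our hypotheses.

We have not matched the constants in Theorems \ref{thm:valley} and \ref{thm:flip}. The latter also uses special angles and envelopes that depend on $\eps$. Whether a fixed wave packet at a typical incommensurate angle stays in its valley for all time remains open.

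\appendix
\section{Proofs of main results}\label{app:proofs}
Throughout, $t=\eps T$, $\Lambda:=\rho/\eps$ and $\norm u_*:=\norm{\aver{\eps D}^2u}$.

\subsection{Proposition \ref{prop:exact} and Theorem \ref{thm:valley}}
\begin{lemma}\label{lem:sample}
If each component of $\hat u$ is supported in some ball of radius $\Lambda$, then $\norm{\cS u}=\norm u$. In general $\norm{\cS u}\le C\norm u_*$. Hence $\norm{(\cS-\cJ)u}\le C\eps^s\norm u_{H^s}$ for $s\ge2$.
\end{lemma}
\begin{proof}
In the first case the Fourier transform of $|u_j^\sigma|^2$ is supported in $|\xi|\le2\Lambda$. This ball contains no nonzero point of $\eps^{-1}\cR_j^*$, so Poisson summation gives the isometry. For general $u$, tile the frequency plane by squares of side $\Lambda$, indexed by $n\in\mathbb Z^2$, and split $u=\sum_nu_n$ accordingly. Then
\[
\norm{\cS u}\le\sum_n\norm{u_n}\le C\sum_n\aver n^{-2}\norm{u_n}_*\le C\norm u_*.
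\]
The last claim follows by applying this to $(1-\Pi)u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Since $\hat u\in L^1$ and the rows of $H$ are summable, it suffices to treat plane waves $e^{i\xi\cdot r}$ with $|\xi|\le\Lambda$. The diagonal blocks follow from the definition of $\tilde h$. For $k=K_2+\eps\xi$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{y\in X_2^{\sigma'}}h_{12}(x-y)e^{ik\cdot y}=\frac1{|\Gamma|}\sum_{G\in\cR^*}e^{-iG\cdot(\tau^{\sigma'}+\ls/2)}\,\hh(k+G_2)\,e^{i(k+G_2)\cdot x}.
\end{equation}
Both sides converge absolutely by Assumption \ref{as:weak}. For $x\in X_1^\sigma$ we have $e^{iG_1\cdot x}=e^{iG\cdot(\tau^\sigma-\ls/2)}$. Hence, with $Q=K+G$,
\[
e^{i(k+G_2)\cdot x}=e^{iK_1\cdot x}\,e^{iG\cdot(\tau^\sigma-\ls/2)}\,e^{i(\xi-s_Q)\cdot\eps x}.
\]
This produces the upper right entry of $\eps W_Q$. For the other entry, exchange the layers and use that $\overline{h_{12}(-r)}$ has Fourier transform $\overline{\hh}$.
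\end{proof}

The entries of $W_Q$ shift frequencies by $\mp s_Q$, and $|s_Q|=|\beta||Q|$. Assumption \ref{as:weak} and $\aver{\xi\pm s_Q}\le C\aver Q\aver\xi$ give, for $s\ge0$ and $u\in\Ran\Pi$,
\begin{equation}\label{eq:W}
\norm{W_Qu}_{H^s}\le C\aver Q^s\eps^{\kappa(|Q|/|K|-1)}\big(\norm u_{H^s}+\eps^\kappa\norm u_{H^{s+1}}\big).
\end{equation}
Taking $s=0$, we get $\norm{W_Q\Pi}\le C\eps^{-1+\kappa|Q|/|K|}$. With $\mu:=\kappa/(2|\beta||K|)$, it follows that
\begin{equation}\label{eq:Wexp}
\sum_Q\eps^{-\mu|s_Q|}\norm{W_Q\Pi}\le C\eps^{\kappa/2-1}.
\end{equation}

Define $\cL(u):=\sum_Q\norm{(1-\Pi)W_Qu}$. By Lemma \ref{lem:sample}, $\cS$ is isometric on each $(1-\Pi)W_Qu$. Proposition \ref{prop:exact} therefore gives $\norm{(H-E)\cS u-\eps\cS\Hv u}\le\eps\cL(u)$. Since $U$ is unitary, Duhamel's formula yields
\begin{equation}\label{eq:duhamel}
\norm{U(T)\cS u-\cS e^{-it\Hv}u}\le|t|\sup_{t'\in\R}\cL(e^{-it'\Hv}u),\qquad u\in\Ran\Pi.
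\end{equation}

Write $\Pi_{>R}:=1\{|D|>R\}$ and $\Pi_{\le R}:=1-\Pi_{>R}$ for $R\in\R$.

\begin{lemma}\label{lem:loc}
For all $t\in\R$, $\norm{\Pi_{>3\Lambda/4}\,e^{-it\Hv}\,\Pi_{\le\Lambda/64}}\le2\eps^{\mu\Lambda/64}$.
\end{lemma}
\begin{proof}
We work in $\Ran\Pi$. Let $M:=|\alpha|\Lambda/8$, let $P$ be the spectral projection of $\Hv$ on $[-M,M]$, and put $P':=\Pi-P$.

Set $m(R):=\norm{\Pi_{>R}P}$. For $R\ge\Lambda/2$, \eqref{eq:cone} gives $\norm{\bH_0\Pi_{>R}P}\ge2Mm(R)$. On the other hand $\norm{\Pi_{>R}\Hv P}\le Mm(R)$. Subtracting,
\[
Mm(R)\le\sum_Q\norm{W_Q\Pi}\,m(R-|s_Q|),\qquad R\ge\Lambda/2.
\]
The number $F:=\sup_R\eps^{-\mu(R-\Lambda/2)}m(R)$ is finite, because $m\le1$ and $m(R)=0$ for $R\ge\Lambda$. The last inequality and \eqref{eq:Wexp} imply $F\le\max\{1,C\eps^{\kappa/2}F\}$. Thus $F\le1$ and $m(3\Lambda/4)\le\eps^{\mu\Lambda/4}$.

Next set $n(R):=\norm{\Pi_{\le R}P'}$. On $\Ran P'$ the inverse of $\Hv$ has norm at most $1/M$, so $Mn(R)\le\norm{\Pi_{\le R}\Hv P'}$. For $R\le\Lambda/32$, \eqref{eq:cone} gives $\norm{\bH_0\Pi_{\le R}P'}\le\frac12Mn(R)$. Therefore
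\[
\tfrac12Mn(R)\le\sum_Q\norm{W_Q\Pi}\,n(R+|s_Q|),\qquad R\le\Lambda/32.
\]
Since $n(R)=0$ for $R<0$, the same argument applies to $\sup_R\eps^{-\mu(\Lambda/32-R)}n(R)$. It gives $n(\Lambda/64)\le\eps^{\mu\Lambda/64}$.

Finally, insert $P+P'$ next to $e^{-it\Hv}$, which commutes with both projections. The norm in the lemma is at most $m(3\Lambda/4)+n(\Lambda/64)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valley}]
Take $c:=\min\{1,\mu\}\rho/64$. As $\norm\cJ\le1$, the part $\Pi_{>c/\eps}f$ contributes at most twice its norm. Let $u(t):=e^{-it\Hv}\Pi_{\le c/\eps}f$. If $|s_Q|\le\Lambda/4$, then $(1-\Pi)W_Qu(t)$ depends only on $\Pi_{>3\Lambda/4}u(t)$, which is controlled by Lemma \ref{lem:loc}. For the remaining $Q$ we use the weight in \eqref{eq:Wexp}. Together these give $\cL(u(t))\le C\eps^{-1}\eps^{\mu\Lambda/64}\norm f$ for all $t$. Now apply \eqref{eq:duhamel}.
\end{proof}

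\subsection{Theorems \ref{thm:second} and \ref{thm:N}, and Corollary \ref{cor:ms}}
\begin{lemma}\label{lem:sob}
For each $s\ge0$, $\norm{e^{-it\Hv}u}_{H^s}\le C\norm u_{H^s}$ for all $t\in\R$ and $u\in\Ran\Pi$.
\end{lemma}
\begin{proof}
Sum \eqref{eq:W} over $Q$, and use \eqref{eq:cone} to absorb the term containing $\eps^\kappa$. For each integer $n\ge0$ we obtain
\[
c\norm u_{H^{n+1}}\le\norm{\Hv u}_{H^n}+\norm u_{H^n}\le C\norm u_{H^{n+1}},\qquad u\in\Ran\Pi.
\]
By induction, $\norm u_{H^n}$ is uniformly equivalent to the conserved quantity $\sum_{l\le n}\norm{(\Hv)^lu}$. Interpolating the bounds for $e^{-it\Hv}\Pi$ covers noninteger $s$.
\end{proof}

The next statement reduces both theorems to Taylor estimates.

\begin{proposition}\label{prop:consistent}
Let $s\ge1$. Let $\Hc$ be a self-adjoint operator on $L^2$, depending on $\eps$, whose domain contains $\Ran\Pi$. Suppose that
\begin{equation}\label{eq:consistent}
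\norm{(\Hc-\bH)u}\le C\eps^{s-1}\norm u_{H^s},\qquad u\in\Ran\Pi.
\end{equation}
\begin{enumerate}
\item[(i)] For all $T$, $\norm{U(T)\cJ f-\cJ e^{-it\Hc}f}\le C\eps^s|T|\norm f_{H^s}$.
\item[(ii)] Suppose also that $s\ge2$ and that $\eps\Hc$ is a polynomial in $\eps D$ of degree $n\ge2$. Assume that its coefficients are uniformly bounded trigonometric polynomials with a fixed finite set of frequencies, and that its leading part is elliptic, constant and independent of $\eps$. Then $\norm{U(T)\cS f-\cS e^{-it\Hc}f}\le C\eps^s(1+|T|)\norm f_{H^s}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $u\in\Ran\Pi$, \eqref{eq:W} gives
\[
\cL(u)\le\Lambda^{1-s}\sum_Q\norm{W_Qu}_{H^{s-1}}\le C\eps^{s-1}\norm u_{H^s}.
\]
Since $\bH u-\Hv u=\sum_Q(1-\Pi)W_Qu$, it follows that
\begin{equation}\label{eq:cv}
\norm{(\Hc-\Hv)u}\le C\eps^{s-1}\norm u_{H^s}.
\end{equation}
Put $u(t):=e^{-it\Hv}\Pi f$. We have
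\begin{equation}\label{eq:duh2}
e^{-it\Hc}\Pi f-u(t)=-i\int_0^te^{-i(t-t')\Hc}(\Hc-\Hv)u(t')\,dt'.
\end{equation}
By \eqref{eq:duhamel}, \eqref{eq:cv} and Lemma \ref{lem:sob},
\begin{equation}\label{eq:two}
\norm{U(T)\cJ f-\cS u(t)}+\norm{e^{-it\Hc}\Pi f-u(t)}\le C\eps^s|T|\norm f_{H^s}.
\end{equation}

For (i), it remains to bound $\Pi e^{-it\Hc}(1-\Pi)f$. From \eqref{eq:cv} we get $\norm{(\Hc-\Hv)\Pi}\le C/\eps$. Then \eqref{eq:duh2} gives $\norm{(1-\Pi)e^{it\Hc}\Pi}\le C|T|$. Take the adjoint and use $\norm{(1-\Pi)f}\le C\eps^s\norm f_{H^s}$.

In case (ii), ellipticity makes $\norm{\aver{\eps D}^nu}$ uniformly equivalent to $\norm u+\norm{\eps\Hc u}$. By interpolation, $e^{-it\Hc}$ is bounded for $\norm\cdot_*$, uniformly in $t$ and $\eps$. The frequencies of $(\Hc-\Hv)u(t')$ are at most $2\Lambda$, so its norms $\norm\cdot_*$ and $\norm\cdot$ are comparable. The second estimate in \eqref{eq:two} therefore holds in $\norm\cdot_*$ as well. Moreover $\norm{(1-\Pi)f}_*\le C\eps^s\norm f_{H^s}$. Lemma \ref{lem:sample} completes the proof.
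\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
We check \eqref{eq:consistent} with $s=2+\eta$ by comparing symbols. Let $|\xi|\le2\Lambda$. We first note that
\begin{equation}\label{eq:trade}
\eps^{-b\eps|\xi|}\le C\aver\xi^\eta.
\end{equation}
Indeed, the left side is bounded when $|\xi|\le\eps^{-1/2}$. Otherwise it is at most $\eps^{-2b\rho}\le\eps^{-\eta/2}\le|\xi|^\eta$.

On the diagonal, $L(\rot_{-\theta_j/2}\xi)=e^{i\theta_j\sigma_3/2}L(\xi)$ and $\theta=\beta\eps+O(\eps^3)$. The symbols of $\bH_0$ and $\He_{jj}$ thus differ by at most $C\eps^2\aver\xi^3\le C\eps^{1+\eta}\aver\xi^{2+\eta}$.

For the upper right block, use $Q_2+\eps\xi=Q+\eps(\xi-s_Q/2)+O(\eps^2)$ on the first two shells. By Taylor's theorem and Assumption \ref{as:eta}, the error in approximating $\hh(Q_2+\eps\xi)$ is at most $\eps^{-b\eps|\xi|}$ times
\[
C\eps^{2+\eta}\aver\xi^2,\qquad C\eps^{2+\eta}\aver\xi,\qquad C|Q|^{-3}\eps^{2+\eta}
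\]
on the first shell, the second shell and the omitted shells, respectively. Divide by $\eps$, apply \eqref{eq:trade} and sum over $Q$. This gives $C\eps^{1+\eta}\aver\xi^{2+\eta}$.

The lower left block involves the adjoint symbols at $\xi+s_Q$. On the first two shells, $|\xi|\le\Lambda$ implies $|\xi+s_Q|\le2\Lambda$, so the same bounds apply. On the others, use Assumption \ref{as:eta} with $j=1$.

Proposition \ref{prop:consistent}(i) now gives \eqref{eq:second}. The leading part of $\eps\He$ is $L_2(\eps D)$, and $L_2(p)$ has eigenvalues $\frac12(\alpha_d\pm|\alpha_o|)|p|^2$. Part (ii) therefore applies when $|\alpha_d|\ne|\alpha_o|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
For $|\xi|\le2\Lambda$, each of the finitely many Taylor remainders contributes at most $C\eps^N|\xi|^{N+1}$. So does the added term $\eps^{2N+1}|\xi|^{2N+2}$. The lower left block is handled by the shift $\xi\mapsto\xi+s_Q$, as above. By \eqref{eq:W}, the omitted $Q$ contribute at most $C\eps^N\norm u_{H^1}$. Thus \eqref{eq:consistent} holds with $s=N+1$, and both parts of Proposition \ref{prop:consistent} apply.
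\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ms}]
Let $V:=\He-H^{(1)}$ and $\omega:=\eps^{(1+\eta)/2}$. The hypothesis of \cite{QKLW} makes all coefficients of $V$ of size $O(\omega)$, so $\norm{Vu}_{H^n}\le C\omega\norm u_{H^{n+2}}$. The group $e^{-itH^{(1)}}$ is uniformly bounded on each $H^n$, by the argument of Lemma \ref{lem:sob}. Hence $\norm{g_1(t)}_{H^2}\le C\omega t\norm f_{H^4}$. Since $(i\partial_t-\He)g=-Vg_1$, we obtain
\[
\norm{g(t)-e^{-it\He}f}\le C\omega^2t^2\norm f_{H^4}.
\]
Lemma \ref{lem:sample} bounds $(\cS-\cJ)f$ and $(\cS-\cJ)g(t)$ by $C(\eps^4+\eps^2\omega t)\norm f_{H^4}$. Combine these estimates with \eqref{eq:second} and $t\ge\eps$.
\end{proof}

\subsection{Proposition \ref{prop:sharp}}
\begin{proof}
(i) Fix $Q\in\cK$ with $|Q|=\sqrt7|K|$, and take
\[
\hh(k)=\Big(\eps\chi_1(|k|)+\eps^{(2+\eta)|k|/|Q|}\chi_2(|k|)\Big)\chi_0(k/|k|).
\]
The smooth cutoffs $\chi_1,\chi_2,\chi_0$ equal one near $|K|$, $|Q|$ and $Q/|Q|$, respectively, and have narrow supports. The radial factor obeys the bounds of \cite[Assumption 2.2]{QKLW}, recalled in Appendix \ref{app:ex}, because $\eta<\frac{1+\eta}2<\frac{2+\eta}{\sqrt7}$. The only point of $\cK$ in the support of $\hh$ is $Q$. In particular, $\He$ does not couple the layers.

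On bounded frequencies, $\bH$ couples the frequency $\xi$ in layer 2 only to $\xi-s_Q$ in layer 1, and conversely. The coupling matrix is $\eps^{1+\eta}|\Gamma|^{-1}(1+o(1))M_Q$. By Proposition \ref{prop:exact}, these $4\times4$ systems describe $U(T)$ exactly.

Let $e(\xi)$ be a unit eigenvector of $L(\xi)$ with positive eigenvalue. Since $M_Q$ has rank one, $\aver{e(\xi-s_Q),M_Qe(\xi)}$ vanishes at no more than two points of the line $|\xi|=|\xi-s_Q|$. Choose another point $\xi_0$ of that line. The difference between the top eigenvalues of the two diagonal blocks converges locally uniformly to $|\alpha|(|\xi-s_Q|-|\xi|)$, which changes sign at $\xi_0$. It therefore vanishes at some $\xi_\eps\to\xi_0$.

Take $f$ in layer 2, with $\hat f(\xi)$ along the top eigenvector. Let its support be a ball about $\xi_\eps$ on which the eigenvalue difference is at most $\eps^{1+\eta}$. For $\eps^{1+\eta}t\le1$, the Dyson expansion shows that the layer-1 part of $U(T)\cJ f$ has norm at least $c\eps^{1+\eta}t-C(\eps^{1+\eta}t)^2$. The layer-1 part of $\cJ e^{-it\He}f$ is zero.

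(ii) Suppose \eqref{eq:second} holds with $H^s$. Take $f\in\Ran\Pi$ in layer 1, divide by $T$ and let $T\to0$. The layer-1 component gives
\[
\eps\norm{(\bH_0-\He)_{11}f}\le C\eps^{2+\eta}\norm f_{H^s}.
\]
Choose $0<|p|<\rho$ at which $\tilde h(K+p)$ differs from its quadratic Taylor polynomial. Concentrate $\hat f$ within unit distance of $p/\eps$, with a suitable constant spinor. The left side is then at least $c\norm f$, while the right side is at most $C\eps^{2+\eta-s}\norm f$. Hence $s\ge2+\eta$.
\end{proof}

\subsection{Theorem \ref{thm:flip}}
We find a Bloch fiber containing two nearly equal eigenvalues, one for each valley, and bound their splitting from below.

\begin{proof}
\textbf{I. The fiber.} Choose units with $|K|=1$ and identify $\R^2$ with $\C$; a dot still denotes the real scalar product. With $\mathcal O:=\mathbb Z[e^{2\pi i/3}]$, we have $\cR^*=i\sqrt3\,\mathcal O$ and $\cK=1+\cR^*$. For the angles \eqref{eq:angles}, the number $z:=(1-i\sqrt3m)/2\in\mathcal O$ satisfies
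\[
e^{i\theta/2}=\frac{iz}{|z|},\qquad|z|=\frac1{\beta\eps},\qquad z+\bar z=1,\qquad z\equiv\bar z\equiv-1\pmod{\cR^*}.
\]
In particular $z$ and $\bar z$ are coprime, so $\cR_1^*+\cR_2^*=i\beta\eps\cR^*$. This is the reciprocal lattice of $\cR_1\cap\cR_2$, and $H$ is periodic with respect to $\cR_1\cap\cR_2$.

Let $k_0:=(K_1+K_2)/2=\cos(\theta/2)$. Let $\cF$ be the finite-dimensional space of functions on the atoms with $\psi(x+v)=e^{ik_0\cdot v}\psi(x)$ for $v\in\cR_1\cap\cR_2$. Its squared norm is the sum over $j,\sigma$ of the mean of $|\psi|^2$ on $X_j^\sigma$. Since $2k_0=\sqrt3m\beta\eps\in i\beta\eps\cR^*$, the space $\cF$ is invariant under complex conjugation. On $\cF$ write
\[
\eps^{-1}H=H^\eps(\lambda)=H_0^\eps+\lambda W^\eps.
\]
Both $H_0^\eps$ and $W^\eps$ commute with conjugation. From now on $\hh$ denotes the function in Example \ref{ex:Y} with $\lambda=1$.

The plane waves $e^{ik\cdot x}$ on $X_j^\sigma$, with $k\in k_0+i\beta\eps\cR^*$ taken modulo $\cR_j^*$, form an orthonormal basis of $\cF$. Represent each $k$ as $\pm(K_j+\eps\xi)$ with $|\xi|$ minimal. Then $\xi$ belongs to
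\[
\Xi_1:=i\beta(\tfrac12+\cR^*)\qquad\text{or}\qquad\Xi_2:=i\beta(-\tfrac12+\cR^*),
\]
according to the layer. This embeds $\cF$ isometrically in $\cF_\infty\oplus\overline{\cF_\infty}$, where $\cF_\infty:=\ell^2(\Xi_1;\C^2)\oplus\ell^2(\Xi_2;\C^2)$ and the two summands correspond to the two signs. On $\cF_\infty$ acts a Bloch fiber $H_0+\lambda W$ of the BM Hamiltonian. Here $H_0=L(\xi)$, and $W$ has upper right block $|\Gamma|^{-1}\sum_{|Q|=1}M_Qe^{-is_Q\cdot r}$.

We claim that the resolvent of $H^\eps(\lambda)$, extended by zero, converges in norm to that of
\begin{equation}\label{eq:limit}
(H_0+\lambda W)\oplus(\overline{H_0}+\lambda\overline W),
\end{equation}
locally uniformly in $\lambda\in\C$ and in the spectral parameter $\zeta$ off the spectrum. The summands are transposes of each other, so they have the same spectrum. To prove the claim, note that
\[
|H_0^\eps|\ge c|\xi|,\qquad\norm{W^\eps v}\le C\norm v+o(1)\norm{|\xi|v}.
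\]
The first bound holds because $\tilde h^{AB}$ has only conical zeros, at $\pm\cK$. The second follows from \eqref{eq:poisson}. Indeed, for fixed $G$ the map $k\mapsto k+G_2$ modulo $\cR_1^*$ has bounded multiplicity on our representatives. The amplitudes are estimated by Assumption \ref{as:weak} and evenness when $\eps|\xi|\le\rho$, and by $|\hh(k)|\le C\eps^{c(1+|k|)}$ otherwise. The same holds with the layers exchanged.

Consequently $R_\eps:=(H_0^\eps-i)^{-1}$ and $W^\eps R_\eps$ have norm at most $C/R+o(1)$ on the modes $|\xi|>R$. They converge on each fixed mode, since only the first shell survives in \eqref{eq:poisson}. They therefore converge in norm. The claim follows from
\[
(H^\eps(\lambda)-\zeta)^{-1}=R_\eps\big(1+\lambda W^\eps R_\eps+(i-\zeta)R_\eps\big)^{-1}.
\]

\textbf{II. A pair of eigenvalues.} The least positive eigenvalue $e_0=|\alpha|\beta/2$ of $H_0$ is double. Its eigenvectors lie at $\xi=i\beta/2$ in layer 1 and $\xi=-i\beta/2$ in layer 2, with spinors $(1,\pm i)/\sqrt2$. Only $Q=1$ couples them, and the matrix element has modulus $w:=1/|\Gamma|$.

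By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, the eigenvalues of $H_0+\lambda W$ can be labeled as real-analytic functions on all of $\R$. One of them is $e(\lambda)=e_0+w\lambda+O(\lambda^2)$. It is simple for small $\lambda\ne0$, hence outside a discrete set $Z\subset\R$ containing $0$. Choose a connected complex neighborhood $\Omega$ of $\R$ on which $e$ is holomorphic, so thin that $e(\lambda)$ is algebraically simple on $\Omega\setminus Z$.

Fix a compact set $I\subset[-\lambda_1,\lambda_1]\setminus Z$ that omits measure at most $\delta/2$. Let $\Omega'\Subset\Omega\setminus Z$ be a connected open set containing $I$ and meeting the small disc about $0$ chosen in Step III. By Step I, for large $m$ and $\lambda\in\Omega'$ the matrix $H^\eps(\lambda)$ has exactly two eigenvalues $e_\pm(\lambda)$ near $e(\lambda)$. The function
\[
d_\eps(\lambda):=\lambda^{-2}\big(e_+(\lambda)-e_-(\lambda)\big)^2
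\]
is holomorphic and uniformly bounded on $\Omega'$.

\textbf{III. Continuation to $\lambda=0$.} Four eigenvalues of $H_0^\eps$ lie near $e_0$. Their eigenvectors are plane waves $\phi_1,\phi_2$ with $k=k_0$ in the two layers, and their conjugates. All four eigenvalues equal one number $e_0^\eps$, because $|\tilde h^{AB}(\bar k)|=|\tilde h^{AB}(k)|$.

Let $P_\eps(\lambda)$ be the corresponding rank-four Riesz projection, defined on a fixed disc about $0$. The function
\[
B_\eps(\lambda):=\lambda^{-1}\big(H^\eps(\lambda)-e_0^\eps\big)P_\eps(\lambda)
\]
is holomorphic there, with $B_\eps(0)=P_\eps(0)W^\eps P_\eps(0)$. It is uniformly bounded by Step I and the maximum principle. The matrix $B_\eps(0)$ is self-adjoint and off-diagonal in the layers, with upper right block
\[
\begin{pmatrix}w_\eps&w'_\eps\\ \overline{w'_\eps}&\overline{w_\eps}\end{pmatrix},\qquad w_\eps:=\aver{\phi_1,W^\eps\phi_2},\quad w'_\eps:=\aver{\phi_1,W^\eps\overline{\phi_2}}.
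\]
Its four eigenvalues are $\pm|w_\eps|\pm|w'_\eps|$. By Step I, $|w_\eps|\to w$ and $w'_\eps\to0$.

On a smaller disc, still independent of $\eps$, $B_\eps(\lambda)$ thus has exactly two eigenvalues $b_\pm$ within $w/2$ of $w$. On the overlap with $\Omega'$ we have $e_\pm=e_0^\eps+\lambda b_\pm$. Hence $d_\eps=(b_+-b_-)^2$ extends holomorphically and boundedly to this disc, and
\begin{equation}\label{eq:d0}
d_\eps(0)=4|w'_\eps|^2.
\end{equation}

\textbf{IV. The direct intervalley coupling.} By \eqref{eq:poisson}, $w'_\eps$ is a matrix element, between the spinors of $\phi_1$ and $\overline{\phi_2}$, of
\[
N^{\sigma\sigma'}:=\frac1{\eps|\Gamma|}\sum\hh(p)\,e^{i(G\cdot\tau^\sigma-G'\cdot\tau^{\sigma'})}.
\]
The sum runs over $G,G'\in\cR^*$ with $p:=k_0+G_1=-k_0+G'_2$. This condition reads $-\bar z(G+1)=z(G'-1)$. By coprimality and the congruences in Step I, its solutions are
\[
G=-1-zQ,\qquad G'=1+\bar zQ,\qquad p=i|z|Q+i\sin(\theta/2),\qquad Q\in\cK.
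\]
The three points with $|Q|=1$ give $\hh(p)=(1+o(1))\hh(|z|)$. All other points together give $o(\hh(|z|))$.

Recall that $\tau^A=0$ and $K\cdot\tau^B=0$. For the three leading terms, the $AA$ phases sum to $3$. The $AB$, $BA$ and $BB$ phases sum to
\[
\sum_{|Q|=1}e^{i(YQ)\cdot\tau^B}=\tilde h^{AB}(Y),\qquad Y=-\bar z,\ -z,\ -1,
\]
respectively. Each such $Y$ lies in $\pm\cK$, so these three sums vanish. Both spinors have an $A$ component of modulus $1/\sqrt2$. We conclude that
\begin{equation}\label{eq:wprime}
|w'_\eps|=(1+o(1))\frac{3\,\hh(|z|)}{2\eps|\Gamma|}\ge\eps^{C/\eps}.
\end{equation}

\textbf{V. The splitting for most $\lambda$.} The functions $g_\eps:=\eps|\log\eps|^{-1}\log|d_\eps|$ are subharmonic on the connected union of $\Omega'$ and the disc. They are uniformly bounded above, and $g_\eps(0)\ge-C$ by \eqref{eq:d0} and \eqref{eq:wprime}.

A sequence of subharmonic functions that is bounded above on a connected open set either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. The first alternative is excluded along every subsequence, so $(g_\eps)$ is bounded in $L^1_{\rm loc}$. Locally, $g_\eps$ is therefore a uniformly bounded harmonic function plus the logarithmic potential of a measure of bounded mass. As the logarithm is integrable on segments, $\int_I|g_\eps|\,d\lambda\le C$. By Chebyshev's inequality,
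\begin{equation}\label{eq:split}
|e_+(\lambda)-e_-(\lambda)|\ge\eps^{C/\eps}
\end{equation}
for all $\lambda\in I$ outside a set of measure $\delta/2$, with $C$ now depending on $\delta$.

\textbf{VI. Dynamics.} Fix such a $\lambda$ and a small $\delta'>0$. Truncate the BM eigenvector for $e(\lambda)$ to $|\xi|\le R-1$ and normalize it. The resulting vector $u$ is within $\delta'$ of that eigenvector if $R$ is large, uniformly for $\lambda\in I$. For large $m$ we have $u\in\cF$ and $\aver{\bar u,u}=0$.

The eigenvalues $e_\pm$ are simple by \eqref{eq:split}, so they have real orthonormal eigenvectors $v_\pm$. Their spectral projection converges to that of \eqref{eq:limit} at $e(\lambda)$. For large $m$, therefore,
\[
u=c_+v_++c_-v_-+O(\delta'),\qquad|c_+|^2+|c_-|^2=1+O(\delta'),\qquad c_+^2+c_-^2=O(\delta').
\]
Set $t:=\pi/|e_+-e_-|$. Then $T=t/\eps\le\eps^{-C/\eps}$ after increasing $C$, and
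\[
|\aver{\bar u,e^{-itH^\eps(\lambda)}u}|=|c_+^2-c_-^2|+O(\delta')\ge1-O(\delta').
\]

It remains to localize $u$. Choose a real Schwartz function $\chi$ with $\norm\chi=1$ and $\hat\chi$ supported in the unit ball. For $v\in\cF$ put
\[
(E_\nu v)(x):=\eps\nu|\Gamma|^{1/2}\chi(\eps\nu x)v(x).
\]
Keep $\eps$ and $T$ fixed. For small $\nu$, $E_\nu$ is an isometry into $\ell^2$ by Poisson summation. The hopping functions decay exponentially, so $\norm{HE_\nu-E_\nu H}\to0$ as $\nu\to0$. Hence
\[
\aver{\overline{E_\nu u},U(T)E_\nu u}\longrightarrow\aver{\bar u,e^{-itH^\eps(\lambda)}u}.
\]
Finally, $E_\nu u=\cJ f$ for $f(r):=\nu\chi(\nu r)\sum_\xi u_\xi e^{i\xi\cdot r}$. This function is normalized, and $\hat f$ is supported in $|\xi|\le R$. Taking $\delta'$ and then $\nu$ small proves the first assertion. The second follows because $\overline{\cJ f}\perp\Ran\cJ$.
\end{proof}

\section{Examples of interlayer hopping functions}\label{app:ex}
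\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) Assumption 2.2 of \cite{QKLW} requires $\hh\in C^2$ to be the product of a fixed angular function and a radial function $F$ with
\[
F(|K|)=\eps,\qquad|F'(|K|)|\le C\eps^{(1+\eta)/2},\qquad|F(2|K|)|\le C\eps^{(3+\eta)/2}.
\]
It requires $F,F',F''$ to be uniformly bounded and, for some $\nu>0$ and with $y=|k|/|K|$,
\begin{align*}
|F|+|F'|+|F''|&\le C(C\eps)^{\eta y},&&y\ge1-\nu,\\
|F|+|F'|&\le C(C\eps)^{(1+\eta)y/2},&&y\ge2(1-\nu),\\
|F|&\le C(C\eps)^{(2+\eta)y/\sqrt7},&&y\ge\sqrt7(1-\nu).
\end{align*}
For small $\rho_0$, these three lines give the three lines of Assumption \ref{as:eta}, with $b=2/|K|$.

Take $\kappa=\eta/2$ and decrease $\rho_0$ if necessary. On the first two shells, the bound in Assumption \ref{as:weak} follows from the values of $F$ at $|K|$ and $2|K|$ and the mean value theorem. On the others it follows from the last line, since $2y/\sqrt7\ge1+\kappa(y-1)$ for $y\ge\sqrt7$. Lastly, $\hh$ and its first two derivatives decay exponentially, so $\aver r^2h_{12}\in H^2$. Sobolev embedding on each cell and the Cauchy--Schwarz inequality give the required summability.

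(ii) Both functions $h_{12}$ are continuous and decay exponentially. We show that, for some $b$ and every $n\ge0$,
\begin{equation}\label{eq:star}
|\nabla^n\hh(k+p)|\le C_n|\log\eps|^n\eps^{\vartheta(k)-b|p|},\qquad|k|\ge|K|,\quad|p|\le1.
\end{equation}
In Example \ref{ex:Y} this is immediate, since all derivatives of $\varkappa$ of positive order are bounded.

For Example \ref{ex:SK}, we start from the Fourier transform of $e^{-g\varrho}/\varrho$, which is $2\pi e^{-\ell\sqrt{|k|^2+g^2}}/\sqrt{|k|^2+g^2}$. Differentiating at $g=\gamma$ gives the transform of $e^{-\gamma\varrho}$. Integrating over $g\ge\gamma$ gives that of $e^{-\gamma\varrho}/\varrho^2$. With $V:=V_\pi e^{\gamma(a_0-\ell)}$, we find $\hh(k)=\ell e^{-\ell(\varkappa-\gamma)}\Phi_\ell(\varkappa)$, where $\varkappa=\varkappa(k)$ and
\[
\Phi_\ell(\varkappa)=2\pi(V_\sigma-V)\int_0^\infty\frac{\ell e^{-\ell y}\,dy}{\sqrt{\gamma^2+2\varkappa y+y^2}}+2\pi V\,\frac{\gamma(1+\ell\varkappa)}{\ell\varkappa^3}.
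\]
The function $\Phi_\ell$ and each of its derivatives are bounded uniformly in $\ell\ge1$ and $\varkappa\ge\gamma$. Also $\Phi_\ell(\varkappa(K))\to2\pi V_\sigma/\gamma$ as $\ell\to\infty$. By the intermediate value theorem, $\hh(K)=\lambda\eps$ has a solution $\ell(\eps)\to\infty$. It satisfies
\[
\ell\le C|\log\eps|,\qquad\ell e^{-\ell(\varkappa(K)-\gamma)}\le C\eps,\qquad e^{-\ell(\varkappa(K)-\gamma)}\le\eps.
\]
Consequently $\ell e^{-\ell(\varkappa(k)-\gamma)}\le C\eps^{\vartheta(k)}$ for $|k|\ge|K|$. Each derivative costs a factor $C\ell$, and the shift by $p$ costs $e^{\ell|p|}$. This proves \eqref{eq:star}.

In both examples $\vartheta$ is a convex increasing function of $|k|$ with $\vartheta(K)=1$. Thus $\vartheta(Q)-1\ge\kappa(|Q|/|K|-1)$ for some $0<\kappa\le\frac12$. Choose $\rho_0\le1$ with $b\rho_0\le\frac14$. Then \eqref{eq:star} and the mean value theorem give
\[
|\hh(Q_j+p)|\le C(\eps+\eps^{1/2}|p|)\,\eps^{\vartheta(Q)-1},
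\]
which implies Assumption \ref{as:weak}. The hypothesis of Theorem \ref{thm:N} follows directly from \eqref{eq:star}.

Assumption \ref{as:eta} follows from \eqref{eq:star} when $\eta<1$, $1+\eta<\vartheta(2K)$ and $2+\eta\le\vartheta(\sqrt7K)$. The middle condition is automatic. In Example \ref{ex:SK}, convexity and $\vartheta(0)=0$ give $\vartheta(2K)\ge2$. In Example \ref{ex:Y}, $\vartheta(\sqrt7K)-\vartheta(2K)\le\sqrt7-2<1$.
\end{proof}

\end{document}
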